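# A short proof of Tappe's invariance theorem for convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tappe characterized the jump-diffusion SPDEs that leave invariant a closed convex cone generated by an unconditional basis. We give a short proof of the full equivalence. Sufficiency is one Gronwall estimate for the squared distance to the cone. The key observation is that Tappe's boundary conditions automatically apply at the metric projection of any point in the domain of the generator. Necessity follows from one covariance identity. The basis need not be unconditional.

## 1. The theorem

Let $H$ be a real separable Hilbert space, and let $A$ generate a $C_0$-semigroup $(S_t)$ on $H$. We work on a filtered probability space satisfying the usual conditions. Let $W$ be a trace class Wiener process. Let $\mu$ be a Poisson random measure with marks in a Blackwell space $E$ and compensator $dt\,F(dx)$, where $F$ is $\sigma$-finite. Put $\tilde\mu=\mu-dt\,F(dx)$.

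Expanding $W$ in an eigenbasis of its covariance gives independent standard Brownian motions $W^j$. We identify a Hilbert–Schmidt integrand $\Sigma$ with a sequence $(\Sigma^j)\in\ell^2(H)$, so that $\Sigma\,dW=\sum_j\Sigma^j\,dW^j$. The norms of $H$, $\ell^2(H)$ and $L^2(F;H)$ are all written $\|\cdot\|$. Bounded operators on $H$ act pointwise on the last two spaces.

Given $\alpha:H\to H$, $\sigma:H\to\ell^2(H)$ and $\gamma:H\to L^2(F;H)$, consider the SPDE in mild form

$$
r_t=S_th_0+\int_0^tS_{t-s}\alpha(r_s)\,ds+\int_0^tS_{t-s}\sigma(r_s)\,dW_s+\int_0^t\!\!\int_ES_{t-s}\gamma(r_{s-},x)\,\tilde\mu(ds,dx).\tag{1}
$$

We make the following assumptions on the equation and on the cone $K\subset H$.

- **(A1)** There is $\beta\ge0$ with $\|S_t\|\le e^{\beta t}$ for all $t\ge0$.
- **(A2)** The maps $\alpha,\sigma,\gamma$ are Lipschitz on bounded sets and have linear growth.
- **(A3)** $S_tK\subset K$ for all $t\ge0$.
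- **(A4)** $K=\{h:\langle\ell,h\rangle\ge0\text{ for all }\ell\in G\}$, where $G\subset\{\pm e_k^*:k\in\mathbb N\}$ and the $e_k^*\in H$ are the coordinate functionals of a Schauder basis $(e_k)$ of $H$.

Under (A1) and (A2), equation (1) has a unique càdlàg adapted solution for each $h_0\in H$ [12]. The cone is *invariant* if, for each $h_0\in K$, almost surely $r_t\in K$ for all $t\ge0$.

For $(\ell,h)\in G\times K$ put

$$
a(\ell,h)=\liminf_{t\downarrow0}\frac{\langle\ell,S_th\rangle}{t}\in[0,\infty],
\qquad D=\{(\ell,h)\in G\times K:a(\ell,h)<\infty\}.
$$

**Theorem.** *Assume (A1)–(A4). Then $K$ is invariant if and only if the following three conditions hold.*

- **(C1)** *For every $h\in K$, we have $h+\gamma(h,x)\in K$ for $F$-almost all $x$.*
- **(C2)** *For every $(\ell,h)\in D$, we have $\int_E\langle\ell,\gamma(h,x)\rangle F(dx)\le a(\ell,h)+\langle\ell,\alpha(h)\rangle$.*
- **(C3)** *For every $(\ell,h)\in D$ and every $j$, we have $\langle\ell,\sigma^j(h)\rangle=0$.*

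If $(\ell,h)\in D$, then $\langle\ell,h\rangle=0$ by strong continuity. So under (C1) the integrand in (C2) is nonnegative almost everywhere, and the integral is well defined.

## 2. Previous work and what is new

For unconditional bases this is Theorem 1.1 of Tappe [13]. To my knowledge, that paper contains the only previous proof of the full statement.

Its sufficiency part starts from Nakayama's viability theorem [9], which rests on a support theorem and requires a smooth volatility. Lipschitz volatilities are reached by a chain of approximations, including Lasry–Lions and Moulis smoothing. Each approximation must preserve the boundary conditions and is removed by a stability theorem for SPDEs. Jumps and locally Lipschitz coefficients take two further steps.

Later results do not cover the theorem:

- Tappe [14] treats more general cones by approximating them with basis-generated ones. The drift condition there is the stronger one in which $a$ is dropped from (C2).
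- Marinelli [6] and Marinelli and Scarpa [7] prove positivity in $L^2$ spaces by applying Itô's formula to approximations of $\|h^-\|^2$. They treat Wiener noise, and their sufficient conditions do not let $A$ compensate an outward drift.
- Nakayama and Tappe [10] estimate the distance to a closed set by Wong–Zakai approximation, for smooth $\sigma$ and without jumps.
- Abi Jaber and Tappe [1] allow non-Lipschitz coefficients, for sets with the Heine–Borel property and without jumps or an unbounded generator.

**What is new.** We prove the full theorem directly from the given solution of (1). We never approximate the coefficients, and we use no viability, support or stability theorem.

A direct argument faces three obstacles. The boundary conditions are assumed only on $D$. The term $a$ must be kept, because $\alpha$ may point outward. Finally, (A1) refers to a norm in which the basis need not be orthogonal. Lemma 1 deals with all three at once.

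The proof also gives three additions to [13].

1. The basis need not be unconditional.
2. Under (C1)–(C3), the identity in (C3) holds for all $(\ell,h)\in G\times K$ with $\langle\ell,h\rangle=0$, including pairs outside $D$.
3. Under (C1)–(C3), if $\alpha,\sigma,\gamma$ are globally $L$-Lipschitz, then for every $h_0\in H$
$$
\mathbb E\operatorname{dist}(r_t,K)^2\le e^{2(\beta+L+L^2)t}\operatorname{dist}(h_0,K)^2 .
$$

**Borrowed ideas.** The distance function is a classical tool in viability theory [2, 3, 4]. Applying the resolvent to the solution before using Itô's formula is standard, and is done in [7]. The first inequality in the proof of Lemma 1 is akin to the projection criteria for invariance under semigroups [11]. The second half of Lemma 2 uses the idea of polyhedricity, due to Mignot [8] and Haraux [5]. Testing against a Brownian exponential in the necessity proof comes from [13]. No result of these papers is used below.

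**Standard tools.** From stochastic calculus we use the Itô isometry, the stochastic Fubini theorem and the finite-dimensional Itô formula. We also use three textbook facts.

*Projection.* Let $K^*=\{n:\langle n,h\rangle\ge0\text{ for all }h\in K\}$. The nearest-point map $P:H\to K$ is $1$-Lipschitz, $P0=0$, and

$$
g=Pu\iff g\in K,\quad g-u\in K^*,\quad\langle g-u,g\rangle=0.\tag{2}
$$

*Resolvent.* For $\lambda>2\beta$, the operator $J_\lambda=\lambda(\lambda-A)^{-1}$ maps $H$ into $\mathcal D(A)$, the operator $AJ_\lambda$ is bounded, and $\|J_\lambda\|\le2$. Moreover $J_\lambda\to I$ strongly as $\lambda\to\infty$. In particular $\mathcal D(A)$ is dense.

*Moments.* The stopping times $\tau_N=\inf\{t:\|r_t\|>N\}$ tend to $\infty$, because $r$ is càdlàg. Linear growth, the isometry and Gronwall's lemma bound $\mathbb E[1_{\{t\le\tau_N\}}\|r_t\|^2]$ uniformly in $N$ on bounded time intervals. So $\mathbb E\|r_t\|^2$ is locally bounded. The isometry then gives $\mathbb E\|r_t-S_th_0\|^2=O(t)$, and hence $r_t\to h_0$ in $L^2$ as $t\downarrow0$.

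## 3. Sufficiency

Assume (C1)–(C3). Define

$$
n(u)=Pu-u,\qquad\phi(u)=\|n(u)\|^2=\operatorname{dist}(u,K)^2,
$$

$$
R(u,v)=\phi(u+v)-\phi(u)+2\langle n(u),v\rangle .
$$

Write a general point of $K$ as $Pu+z$. Its squared distance from $u+v$ is $\|v-z-n(u)\|^2$. Expanding this square and minimizing gives

$$
R(u,v)=\min\big\{\|v-z\|^2+2\langle n(u),z\rangle\ :\ Pu+z\in K\big\}.\tag{3}
$$

Here $z=0$ is allowed, and $\langle n(u),z\rangle=\langle n(u),Pu+z\rangle\ge0$ by (2). Hence

$$
0\le R(u,v)\le\|v\|^2.\tag{4}
$$

So $\phi$ is $C^1$ with gradient $-2n$, and $R$ is its first-order Taylor remainder.

Next we expand vectors of $K^*$ in terms of $G$. For $n\in K^*$ and $\ell=\varepsilon e_k^*\in G$, where $\varepsilon=\pm1$, put $c_\ell(n)=\max\{\varepsilon\langle n,e_k\rangle,0\}$. Then

$$
\langle n,y\rangle=\sum_{\ell\in G}c_\ell(n)\langle\ell,y\rangle\qquad(y\in H),\tag{5}
$$

where the sum is taken in order of increasing $k$. Indeed, $\langle n,y\rangle=\sum_k\langle n,e_k\rangle\langle e_k^*,y\rangle$, so it suffices to check that $\varepsilon\langle n,e_k\rangle>0$ forces $\varepsilon e_k^*\in G$. If $\varepsilon e_k^*\notin G$, then $-\varepsilon e_k\in K$ by (A4), and therefore $\varepsilon\langle n,e_k\rangle\le0$.

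### Two deterministic lemmas

**Lemma 1.** *Let $u\in\mathcal D(A)$, $g=Pu$ and $n=n(u)$. Then $(\ell,g)\in D$ for every $\ell\in G$ with $c_\ell(n)>0$, and*

$$
\int_E\langle n,\gamma(g,x)\rangle F(dx)\le\langle n,Au+\alpha(g)\rangle+\beta\|n\|^2.\tag{6}
$$

*Proof.* All sums below run over the $\ell\in G$ with $c_\ell:=c_\ell(n)>0$. We have $\langle n,g\rangle=0$ and $g=u+n$. So (5) and (A1) give

$$
\sum_\ell c_\ell\langle\ell,S_tg\rangle=\langle n,S_tg-g\rangle\le\langle n,S_tu-u\rangle+(e^{\beta t}-1)\|n\|^2 .
$$

The terms on the left are nonnegative by (A3). Divide by $t$ and let $t\downarrow0$. Fatou's lemma gives

$$
\sum_\ell c_\ell\,a(\ell,g)\le\langle n,Au\rangle+\beta\|n\|^2<\infty .
$$

Hence every pair $(\ell,g)$ in the sum lies in $D$. Multiply (C2) for these pairs by $c_\ell$ and add. The integrands are nonnegative, so Tonelli's theorem and (5) yield

$$
\int_E\langle n,\gamma(g,x)\rangle F(dx)\le\sum_\ell c_\ell\,a(\ell,g)+\langle n,\alpha(g)\rangle .
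$$

The last two displays prove (6). ∎

**Lemma 2.** *For all $u,v\in H$ and all $j$,*

$$
\limsup_{t\downarrow0}\ t^{-2}R(u,tv)\le\|v-\sigma^j(Pu)\|^2 .
$$

*Proof.* We first show that, for $\ell\in G$ and $g\in K$,

$$
\langle\ell,g\rangle=0\quad\Longrightarrow\quad\langle\ell,\sigma^j(g)\rangle=0.\tag{7}
$$

If $\langle\ell,g\rangle=0$, then $P(g-\ell)=g$ by (2). Choose $u_i\in\mathcal D(A)$ with $u_i\to g-\ell$. Then $Pu_i\to g$ and $n(u_i)\to\ell$, so $c_\ell(n(u_i))\to c_\ell(\ell)=1$. For large $i$, Lemma 1 gives $(\ell,Pu_i)\in D$, and (C3) gives $\langle\ell,\sigma^j(Pu_i)\rangle=0$. Letting $i\to\infty$ proves (7), which is addition 2 of Section 2.

Now let $g=Pu$, and let $z$ be a partial sum of the basis expansion of $\sigma^j(g)$. Only finitely many $\ell\in G$ have $\langle\ell,z\rangle\ne0$. Each of them satisfies $\langle\ell,\sigma^j(g)\rangle=\langle\ell,z\rangle\neq0$, and hence $\langle\ell,g\rangle>0$ by (7). Thus $g\pm tz\in K$ for all small $t>0$.

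Pairing $g\pm tz$ with $n(u)$ and using (2) shows that $\langle n(u),z\rangle=0$. So (3) gives $R(u,tv)\le t^2\|v-z\|^2$ for small $t$. Let $t\downarrow0$, and then let $z\to\sigma^j(g)$. ∎

### An Itô inequality

The function $\phi$ need not be $C^2$. Lemma 2 takes the place of a bound on its second derivative.

**Lemma 3.** *Let $X_0\in H$ and*

$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\Sigma_s\,dW_s+\int_0^t\!\!\int_E\Gamma_s(x)\,\tilde\mu(ds,dx),
$$

*with predictable integrands. Let $\tau$ be a bounded stopping time such that $\|X_{s-}\|$, $\|b_s\|$, $\|\Sigma_s\|$ and $\|\Gamma_s\|$ are bounded by a constant for $0<s\le\tau$. Then*

$$
\mathbb E\phi(X_\tau)\le\phi(X_0)+\mathbb E\int_0^\tau\Big[-2\langle n(X_s),b_s\rangle+\|\Sigma_s-\sigma(PX_s)\|^2+\int_ER(X_s,\Gamma_s(x))F(dx)\Big]ds .
$$

*Proof.* Let $\pi_m$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_m)$. Let $\rho_m$ be a smooth probability density on this space, supported in $\{\|y\|\le1/m\}$. Put

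$$
\phi_m(u)=\int\phi(\pi_mu+y)\rho_m(y)\,dy .
$$

This is a smooth function of $\pi_mu$. Its derivative and its first-order Taylor remainder are

$$
\phi_m'(u)v=-2\int\langle n(\pi_mu+y),\pi_mv\rangle\rho_m(y)\,dy,
\qquad
R_m(u,v)=\int R(\pi_mu+y,\pi_mv)\rho_m(y)\,dy .
$$

We have $\frac12\phi_m''(u)(v,v)=\lim_{t\downarrow0}t^{-2}R_m(u,tv)$. By (4), the reverse Fatou lemma applies to this limit. Take $v=\Sigma^j$, use Lemma 2 and sum over $j$. For every $\Sigma\in\ell^2(H)$ this gives

$$
\frac12\sum_j\phi_m''(u)(\Sigma^j,\Sigma^j)\le Q_m(u,\Sigma):=\int\big\|\pi_m\Sigma-\sigma(P(\pi_mu+y))\big\|^2\rho_m(y)\,dy .
$$

Apply the finite-dimensional Itô formula to $\phi_m(X)=\phi_m(\pi_mX)$. The stochastic integrals stopped at $\tau$ have mean zero, by the assumed bounds. The jump correction is the $\mu$-integral of the nonnegative predictable function $R_m(X_{s-},\Gamma_s(x))$, so in its expectation we may replace $\mu$ by $ds\,F(dx)$. Since $X_{s-}=X_s$ for almost all $s$, we get

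$$
\mathbb E\phi_m(X_\tau)\le\phi_m(X_0)+\mathbb E\int_0^\tau\Big[\phi_m'(X_s)b_s+Q_m(X_s,\Sigma_s)+\int_ER_m(X_s,\Gamma_s(x))F(dx)\Big]ds .
$$

As $m\to\infty$, continuity of $P$ and $\sigma$ gives the pointwise limits

$$
\phi_m\to\phi,\qquad\phi_m'(u)v\to-2\langle n(u),v\rangle,\qquad Q_m(u,\Sigma)\to\|\Sigma-\sigma(Pu)\|^2,\qquad R_m\to R .
$$

The first two terms in the bracket are bounded uniformly in $m$, and $0\le R_m(u,v)\le\|v\|^2$ by (4). Fatou's lemma on the left and dominated convergence on the right finish the proof. ∎

### The Gronwall estimate

Let $r$ solve (1) with $h_0\in H$. Fix $N>\|h_0\|$ and write $J=J_\lambda$. Apply $J$ to (1), insert the identity

$$
JS_{t-s}y=Jy+\int_s^tAJS_{w-s}y\,dw\qquad(y\in H),
$$

and use the stochastic Fubini theorem. Since $AJ$ is bounded, this gives

$$
Jr_t=Jh_0+\int_0^t\big(AJr_s+J\alpha(r_s)\big)ds+\int_0^tJ\sigma(r_s)\,dW_s+\int_0^t\!\!\int_EJ\gamma(r_{s-},x)\,\tilde\mu(ds,dx).
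$$

We may replace $r_s$ by $r_{s-}$ in these integrals, and $\|r_{s-}\|\le N$ for $s\le\tau_N$. So Lemma 3 applies to $X=Jr$ and $\tau=t\wedge\tau_N$.

To estimate the integrand in Lemma 3, write $h=r_s$, $u=Jh\in\mathcal D(A)$, $g=Pu$ and $n=n(u)$. By (C1) we may take $z=\gamma(g,x)$ in (3) for $F$-almost all $x$. Together with (6), this gives

$$
\int_ER(u,J\gamma(h,x))F(dx)\le\|J\gamma(h)-\gamma(g)\|^2+2\langle n,Au+\alpha(g)\rangle+2\beta\|n\|^2 .
$$

The drift term in Lemma 3 is $-2\langle n,Au+J\alpha(h)\rangle$, so the two terms containing $Au$ cancel. The integrand is therefore at most

$$
\Psi_J(h):=2\beta\phi(Jh)+2\langle n(Jh),\alpha(PJh)-J\alpha(h)\rangle+\|J\sigma(h)-\sigma(PJh)\|^2+\|J\gamma(h)-\gamma(PJh)\|^2 .
$$

On the ball $\|h\|\le N$, the functions $\Psi_{J_\lambda}$ are bounded uniformly in $\lambda$. As $\lambda\to\infty$ they converge pointwise to $\Psi_I$, the same expression with $J=I$.

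Let $L$ be a common Lipschitz constant of $\alpha,\sigma,\gamma$ on this ball. Since $\|Ph\|\le\|h\|$ and $\|Ph-h\|^2=\phi(h)$, on the ball we have

$$
\Psi_I(h)\le C\phi(h),\qquad C=2(\beta+L+L^2).
$$

Now let $\lambda\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. We obtain

$$
\mathbb E\phi(r_{t\wedge\tau_N})\le\phi(h_0)+C\,\mathbb E\int_0^{t\wedge\tau_N}\phi(r_s)\,ds\le\phi(h_0)+C\int_0^t\mathbb E\phi(r_{s\wedge\tau_N})\,ds .
$$

The middle expression is at most $\phi(h_0)+CN^2t$, so the left side is locally bounded in $t$. Gronwall's lemma gives

$$
\mathbb E\phi(r_{t\wedge\tau_N})\le e^{Ct}\phi(h_0).\tag{8}
$$

If $h_0\in K$, the right side vanishes. Letting $N\to\infty$ shows that, almost surely, $r_t\in K$ for all rational $t\geq0$. Since $r$ is right-continuous and $K$ is closed, this extends to all $t\ge0$. So $K$ is invariant. ∎

For globally Lipschitz coefficients, $C$ does not depend on $N$. Then (8) and Fatou's lemma give addition 3 of Section 2.

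## 4. Necessity

Assume that $K$ is invariant, and let $r$ start at $h\in K$. Fix $j$ and a measurable set $B\subset E$ with $F(B)<\infty$. Put

$$
\nu_t=\mu((0,t]\times B),\qquad M_t=\nu_t-tF(B),\qquad\gamma_B(y)=\int_B\gamma(y,x)F(dx).
$$

The maps $\alpha,\sigma^j,\gamma_B$ are continuous with linear growth, and $r_s\to h$ in $L^2$ as $s\downarrow0$. So their values at $r_s$ converge in $L^2$ to their values at $h$.

Consider a real square-integrable martingale

$$
Y_t=Y_0+\int_0^tp_s\,dW^j_s+\int_0^tq_s\,dM_s ,
$$

where $Y_0$ is constant and $p_s,q_s$ converge in $L^2$ to constants $p_0,q_0$ as $s\downarrow0$. Multiply (1) by $Y_t$ and take expectations. Use the martingale property for the drift term and the polarized Itô isometry for the stochastic integrals. This gives

$$
\begin{aligned}
\mathbb E[Y_tr_t]&=Y_0S_th+\int_0^tS_{t-s}\,\mathbb E\big[Y_s\alpha(r_s)+p_s\sigma^j(r_s)+q_s\gamma_B(r_s)\big]ds\\
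&=Y_0S_th+t\big(Y_0\alpha(h)+p_0\sigma^j(h)+q_0\gamma_B(h)\big)+o(t).
\end{aligned}\tag{9}
$$

Let $\ell\in G$, so that $\langle\ell,r_t\rangle\ge0$. We apply (9) twice.

**The jump condition.** Take $Y=M$. Since $\nu_t=M_t+tF(B)\ge0$ and $\mathbb Er_t\to h$,

$$
0\le\mathbb E[\nu_t\langle\ell,r_t\rangle]=t\int_B\langle\ell,h+\gamma(h,x)\rangle F(dx)+o(t).
$$

So the integral is nonnegative for every $B$ of finite measure. As $F$ is $\sigma$-finite, $\langle\ell,h+\gamma(h,x)\rangle\ge0$ for $F$-almost all $x$. As $G$ is countable, (C1) follows.

**The drift and volatility conditions.** For $\theta\in\mathbb R$ take

$$
Y_t=\exp\big(\theta W_t^j-\tfrac12\theta^2t+tF(B)\big)\,1_{\{\nu_t=0\}}\ \ge0 .
$$

Then $Y_0=1$, $dY_t=Y_{t-}(\theta\,dW^j_t-dM_t)$ and $\mathbb EY_t^2\le e^{(\theta^2+2F(B))t}$. So (9) applies with $p_0=\theta$ and $q_0=-1$, and

$$
0\le\mathbb E[Y_t\langle\ell,r_t\rangle]=\langle\ell,S_th\rangle+t\,\langle\ell,\alpha(h)+\theta\sigma^j(h)-\gamma_B(h)\rangle+o(t).
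$$

Divide by $t$ and take the lower limit as $t\downarrow0$:

$$
\int_B\langle\ell,\gamma(h,x)\rangle F(dx)\le a(\ell,h)+\langle\ell,\alpha(h)\rangle+\theta\langle\ell,\sigma^j(h)\rangle .
$$

Suppose $(\ell,h)\in D$. Then all terms are finite. Since $\theta\in\mathbb R$ is arbitrary, (C3) follows. The integrand on the left is nonnegative by (C1), so letting $B\uparrow E$ gives (C2) by monotone convergence. This completes the proof of the theorem. ∎
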